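\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}

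\title{A short proof of the convergence rates for the calibration\\ of self-decomposable L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trabs (2014) gave convergence rates for estimating the drift, the activity parameters and the $k$-function of a pure-jump exponential L\'evy model from noisy option prices. We give a short, self-contained proof of these rates on the same classes and without additional conditions on the design or the noise. The required properties of the characteristic exponent all follow from integration by parts, and interpolation error and noise are controlled together by one moment bound. The estimators are the original ones, except that the branch of the complex logarithm is selected along a geometric sequence of frequencies. Some correction of this kind is necessary: with the continuous branch, the risk of the drift estimator can be unbounded.
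\end{abstract}

\section{Introduction}

Exponential L\'evy models with jumps go back to Merton \cite{Merton}, and fitting one to quoted option prices is a nonlinear inverse problem. For finite jump activity it was treated nonparametrically by Cont and Tankov \cite{CT} and by Belomestny and Rei{\ss} \cite{BR}, the latter inverting the pricing formula of Carr and Madan \cite{CM} in the Fourier domain. Trabs \cite{Trabs} carried the spectral approach over to pure-jump processes with jump measure
\begin{equation}\label{K}
\nu(\mathrm dx)=\frac{k(x)}{|x|}\dd x,\qquad k\ge0\text{ of bounded variation}.\tag{K}
\end{equation}
Self-decomposable processes with bounded $k$-function, such as the variance gamma process, are of this type. The main results of \cite{Trabs}, Theorems 3.2 and 3.4, give polynomial rates for the drift $\gamma$, for the activity
\[
\alpha:=k(0+)+k(0-)
\]
and its higher order analogs, and for the function $k$. Confidence sets for spectral calibration were developed by S\"ohl \cite{Soehl} and by S\"ohl and Trabs \cite{ST}. The decay of the characteristic function, which determines the rates, was studied further by Trabs \cite{TrabsID}.

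Our aim is a short and complete proof of both theorems. The original argument draws on a lower bound for the characteristic function from the appendix of \cite{Trabs}, on an expansion of its logarithm from the supplement, and on approximation results from \cite{BR}. We obtain the first two from a single integration by parts formula. The approximation results and the subsequent moment calculations are replaced by one $L^4$-bound for linear functionals of the interpolated data. The estimators are due to \cite{Trabs}. As there, we split the error into bias, linear term and remainder following \cite{BR}, and we treat quotients as in Kappus and Rei{\ss} \cite{KR}.

One point of the original statement has to be corrected. The estimators of $\gamma$ and of the parameters of odd order involve the argument of an estimated characteristic function, which \cite{Trabs} takes to be continuous. The number of windings around the origin is not controlled there, and we show that the risk bound for $\gamma$ is false for this branch. We select the branch by extrapolating from a geometrically smaller frequency instead. This device, and the geometric accounting of its failures, is borrowed from phase estimation, see Higgins \textit{et al.} \cite{Higgins} and Kimmel, Low and Yoder \cite{KLY}. It yields the stated rates under the stated hypotheses. The estimators of $\alpha$, of the other parameters of even order and of $k$ do not depend on the branch.

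Section \ref{sec:model} introduces the model and the properties of the characteristic exponent. Section~\ref{sec:est} contains the estimators and the two theorems, and Section \ref{sec:disc} discusses the continuous branch. The theorems are proved in Section \ref{sec:proofs}. The appendix supports the discussion only.

\section{The model}\label{sec:model}

\subsection{L\'evy processes and smoothness classes}

We write $\F f(u):=\int\ee^{\ii ux}f(x)\dd x$. Let $X$ be a L\'evy process of finite variation with drift $\gamma$ and jump measure \eqref{K}, subject to the martingale condition
\begin{equation}\label{mart}
\gamma+\int(\ee^x-1)\frac{k(x)}{|x|}\dd x=0,
\end{equation}
that is, $\E[\ee^{X_t}]=1$. Put $k_e(x):=\sgn(x)\ee^xk(x)$ and fix a maturity $T>0$. Derivatives of $k$ and $k_e$ are always the classical ones on $\R\setminus\{0\}$. The following classes are those of \cite{Trabs}.

\begin{definition}
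Let $s\in\mathbb N$ and $R,\bar\alpha>0$.
\begin{itemize}
\item[(i)] $\cG_0(R,\bar\alpha)$ consists of the pairs $\mathcal P=(\gamma,k)$ with \eqref{K}, \eqref{mart} and $\alpha\le\bar\alpha$ for which $\E[\ee^{2X_T}]$, $\|k_e\|_{L^1}$, $\|k\|_{\mathrm{TV}}$ and $\sup_{0<x\le1}(k(x)+k(-x)-\alpha)/x$ are at most $R$.
\item[(ii)] $\cG_s(R,\bar\alpha)$ is the subset of $\cG_0(R,\bar\alpha)$ where $k\in C^s(\R\setminus\{0\})$, the derivatives have finite one-sided limits at zero, $|k^{(l)}(0+)+k^{(l)}(0-)|\le R$ for $1\le l<s$, and $\|(1\vee\ee^x)k^{(l)}\|_{L^1}\le R$ for $0\le l\le s$.
\item[(iii)] $\cH_s(R,\bar\alpha)$ is the subset of $\cG_0(R,\bar\alpha)$ where $k\in C^s(\R\setminus\{0\})$, $|\gamma|\le R$, $\E[|X_T|\ee^{X_T}]\le R$, and $\|k_e^{(l)}\|_{L^2}\le R$ for $0\le l\le s$.
\end{itemize}
\end{definition}

We abbreviate these classes by $\cG_s$ and $\cH_s$. Constants hidden in $\lesssim$ depend only on $s,R,\bar\alpha,T$ and on the constants in the assumptions below.

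\subsection{Option prices}

In terms of the log-forward moneyness $x$, the normalized prices of calls and puts form the option function
\[
\cO(x):=\begin{cases}\E[(\ee^{X_T}-\ee^x)_+],&x\ge0,\\ \E[(\ee^x-\ee^{X_T})_+],&x<0.\end{cases}
\]
Let $\varphi(u):=\E[\ee^{(1+\ii u)X_T}]$ be the characteristic function of the probability measure $\mu(\mathrm dx):=\ee^x\mathbb P(X_T\in\mathrm dx)$. With $H(x):=1\wedge\ee^x$ we have
\[
\cO(x)=H(x)-\E[\ee^{X_T}\wedge\ee^x]=(H-H*\mu)(x).
\]
Thus $\cO$ is absolutely continuous with derivative $\cO'=H'-H'*\mu$, where $H'(x)=\ee^x\mathbf 1_{\{x<0\}}$ has total variation $2$ and Fourier transform $(1+\ii u)^{-1}$. Using also $(y-K)_+\le y^2/K$ for $y,K>0$, we obtain on $\cG_0$
\begin{equation}\label{O}
0\le\cO(x)\lesssim\ee^{-|x|},\qquad\|\cO'\|_{\mathrm{TV}}\le4,\qquad\varphi(u)=1+\ii u(1+\ii u)\F\cO(u).
\end{equation}
The last identity is the formula of \cite{CM}. At design points $x_1<\dots<x_N$ we observe
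\[
O_n=\cO(x_n)+\delta_n\eps_n,\qquad n=1,\dots,N,
\]
with known $\delta_n>0$ and independent errors satisfying $\E[\eps_n]=0$, $\E[\eps_n^2]=1$ and $\E[\eps_n^4]\lesssim1$.

\subsection{The characteristic exponent}

By the L\'evy--Khintchine formula and \eqref{mart}, we have $\varphi=\ee^{T\psi}$ with
\begin{equation}\label{psi}
\psi(u)=\ii\gamma u+\int\frac{\ee^{\ii ux}-1}{x}k_e(x)\dd x,\qquad\psi'(u)=\ii\gamma+\ii\F k_e(u).
\end{equation}
Writing $[f]:=f(0+)-f(0-)$, we define the parameters
\[
\alpha_{-1}:=\gamma,\qquad\alpha_j:=[k_e^{(j)}]/j!,\quad j=0,\dots,s-2.
\]
In particular $\alpha_0=\alpha$. Leibniz's rule for $\ee^{-x}k_e(x)$ gives
\[
\sum_{m=0}^j\frac{(-1)^m}{m!}\alpha_{j-m}=\frac{k^{(j)}(0+)+k^{(j)}(0-)}{j!},
\]
which is the recursion defining $\alpha_j$ in \cite{Trabs}. Finally, put $h:=(1+24TR)^{-1}$ and $q:=1+h$.

\begin{prop}\label{prop:psi}
\textup{(i)} On $\cG_s$, $s\ge2$, and on $\cH_s$, $s\ge1$, we have for all $u\in\R$
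\[
|\psi'(u)|\le2R\qquad\text{and}\qquad|\varphi(u)|\ge\ee^{-9TR}(1\vee|u|)^{-T\bar\alpha}.
\]
\textup{(ii)} On $\cG_s$, $s\ge2$, there are numbers $D(\pm1)\in\mathbb C$ such that for $u\ne0$
\begin{equation}\label{exp}
\psi(u)=D(\sgn u)+\ii\alpha_{-1}u-\alpha_0\log|u|+\sum_{j=1}^{s-2}\frac{\ii^j(j-1)!\,\alpha_j}{u^j}+\rho(u),\qquad|\rho(u)|\lesssim|u|^{1-s}.
\end{equation}
\textup{(iii)} On $\cG_s$, $s\ge2$, the phase $\theta:=T\im\psi$ satisfies $|\theta(u)|\le1$ for $|u|\le h$ and $|\theta(qu)-q\theta(u)|\le1$ for all $u\in\R$.
\end{prop}

\section{Estimation procedure}\label{sec:est}

\subsection{Estimators and weight functions}

The design and the noise are summarized by
\[
\Delta:=\max_{2\le n\le N}(x_n-x_{n-1}),\qquad A:=\min(x_N,-x_1),\qquad\eps:=\Delta^{3/2}+\Delta^{1/2}\|\delta\|_{l^\infty}.
\]
The rates refer to $\eps\to0$ and $A\to\infty$, so we assume $\eps\le1$ and $A>0$. Add knots $x_0<x_1$ and $x_{N+1}>x_N$ within distance $\Delta$ of the design. Let $b_n$ be the piecewise linear hat function with support $[x_{n-1},x_{n+1}]$ and $b_n(x_n)=1$, and set
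\[
\tilde\cO:=\beta_0+\sum_{n=1}^NO_nb_n,\qquad\tilde\varphi(u):=1+\ii u(1+\ii u)\F\tilde\cO(u).
\]
Here $\beta_0$ is any deterministic real function with $|\beta_0|\lesssim\Delta\mathbf 1_{[-\Delta,\Delta]}$. It may be the spline used in \cite{BR,Trabs} to reproduce the kink of $\cO$ at zero, or simply zero.

Let $\kappa$ be a trimming level such that, throughout the class under consideration,
\begin{equation}\label{kappa}
(1\vee|u|)^{-T\bar\alpha}\lesssim\kappa(u)\le\tfrac12|\varphi(u)|,\qquad u\in\R.
\end{equation}
Proposition \ref{prop:psi}(i) provides such a level, and the one in \cite{Trabs} is of this kind. We define $\tilde\varphi_\kappa:=(|\tilde\varphi|\vee\kappa)\,\tilde\varphi/|\tilde\varphi|$, with $0/0:=1$, and
\[
\tilde\psi:=\frac1T\bigl(\log|\tilde\varphi_\kappa|+\ii\tilde\theta\bigr),\qquad\widetilde{\psi'}:=\frac{\tilde\varphi'}{T\tilde\varphi_\kappa}.
\]
Here $\tilde\theta(u)$ is the argument of $\tilde\varphi_\kappa(u)$ that lies in $(p(u)-\pi,p(u)+\pi]$, where
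\begin{equation}\label{branch}
p(u):=\begin{cases}0,&|u|\le h,\\ q\,\tilde\theta(u/q),&|u|>h.\end{cases}
\end{equation}
For each $u$ this recursion ends after finitely many steps.

Given a cut-off value $U\ge1$ and real weights $w_j^U$, the parameters are estimated by
\[
\hat\alpha_j:=\Lambda_j\tilde\psi,\qquad\Lambda_jf:=\begin{cases}\re\int_{-U}^Uf(u)w_j^U(u)\dd u,&j\text{ even},\\[3pt] \im\int_{-U}^Uf(u)w_j^U(u)\dd u,&j\text{ odd},\end{cases}
\]
for $j=-1,\dots,s-2$, and $\hat\gamma:=\hat\alpha_{-1}$. With a real kernel $W$, the estimator of $k_e$ is
\[
\hat k_e(x):=\F^{-1}\bigl[\bigl(-\hat\gamma-\ii\widetilde{\psi'}(u)\bigr)\F W(\pm u/U)\bigr](x),\qquad\pm x>0.
\]

\begin{assumption}\label{ass}
(a) We have $|w_j^U(u)|\lesssim U^{j-s}|u|^{s-1}$. Applied to the right-hand side of \eqref{exp} with $\rho=0$, the functional $\Lambda_j$ returns $\alpha_j$, whatever the values of $D(\pm1)\in\mathbb C$ and $\alpha_{-1},\dots,\alpha_{s-2}\in\R$.

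(b) The kernel $W$ vanishes on $(0,\infty)$ and satisfies $(1+|x|^s)W\in L^1$, $(1+|u|)^{T\bar\alpha+2}\F W\in L^2$, $\int W(x)\dd x=1$ and $\int x^lW(x)\dd x=0$ for $1\le l<s$.
\end{assumption}

This assumption is in force from now on. It covers the weights and kernels of \cite{Trabs}.\footnote{In Assumption 3 of \cite{Trabs} the filtering property (a) is written out as a list of integral conditions. For odd $j\ge1$ the list should include $\int uw_j^U(u)\dd u=0$, which removes the drift.} Since the functions of $u$ in \eqref{exp} are linearly independent on $\{1/2\le|u|\le1\}$, there are continuous weights $w_j^1$ supported in this set, and $w_j^U(u):=U^{j-1}w_j^1(u/U)$ then satisfies (a). A suitable polynomial times a smooth bump function satisfies (b).

\subsection{Convergence rates}

Both theorems use the design conditions
\begin{equation}\label{D1}
\ee^{-A}\lesssim\Delta^2\qquad\text{and}\qquad\Delta\|\delta\|_{l^2}^2\lesssim\|\delta\|_{l^\infty}^2.
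\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{Trabs}}, with the branch \eqref{branch}]\label{thm:par}
Let $s\ge2$, suppose \eqref{D1}, and take $U:=\eps^{-2/(2s+2T\bar\alpha+1)}$. Then
\begin{align*}
\sup_{\mathcal P\in\cG_s(R,\bar\alpha)}\E_{\mathcal P}\bigl[|\hat\gamma-\gamma|^2\bigr]^{1/2}&\lesssim\eps^{2s/(2s+2T\bar\alpha+1)},\\
\sup_{\mathcal P\in\cG_s(R,\bar\alpha)}\E_{\mathcal P}\bigl[|\hat\alpha_j-\alpha_j|^2\bigr]^{1/2}&\lesssim\eps^{2(s-1-j)/(2s+2T\bar\alpha+1)},\qquad j=0,\dots,s-2.
\end{align*}
\end{theorem}

Because $\hat k_e$ involves the derivative of $\tilde\varphi$, the second theorem also uses
\begin{equation}\label{D2}
\Delta\|(x_n\delta_n)_n\|_{l^2}^2\lesssim\|\delta\|_{l^\infty}^2.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.4]{Trabs}}]\label{thm:k}
Let $s\ge1$, suppose \eqref{D1} and \eqref{D2}, and take $U:=\eps^{-2/(2s+2T\bar\alpha+5)}$. Then, with any real-valued estimator $\hat\gamma$ in the definition of $\hat k_e$,
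\[
\sup_{\mathcal P\in\cH_s(R,\bar\alpha)}\E_{\mathcal P}\bigl[\|\hat k_e-k_e\|_{L^2}^2\bigr]^{1/2}\lesssim\eps^{2s/(2s+2T\bar\alpha+5)}.
\]
\end{theorem}

\begin{remark}
In \cite{Trabs} the second theorem is stated under the stronger condition $A\ee^{-A}\lesssim\Delta^2$ and for $\hat\gamma$ of bounded risk. Our proof does not use the bound on $\E[|X_T|\ee^{X_T}]$ in $\cH_s$ either. The minimax lower bounds and the adaptive procedure of \cite{Trabs} are separate results, which we do not treat.
\end{remark}

\section{Discussion}\label{sec:disc}

Let $\hat\gamma^c=\hat\alpha^c_{-1}$ and $\hat\alpha_j^c$ be the estimators obtained when $\tilde\theta$ is replaced by the continuous argument of $\tilde\varphi$ that vanishes at the origin. They are defined if $\tilde\varphi$ has no zero in $[-U,U]$, and $\hat\alpha_j^c=\hat\alpha_j$ for even $j$. Their analysis in \cite{Trabs} rests on Proposition 6.1(ii) there, which bounds the linearization error of the logarithm at $u$ by a multiple of $|\tilde\varphi(u)-\varphi(u)|^2$. However, the continuous logarithms can differ by a multiple of $2\pi\ii$ even where $\tilde\varphi(u)=\varphi(u)$. The next result shows that this matters for the risk, although under \eqref{D2} it happens rarely.

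\begin{prop}\label{prop:cont}
Let $s\ge2$, $\mathcal P\in\cG_s$, and let $U$ be as in Theorem \ref{thm:par}.
\begin{itemize}
\item[(i)] There are weights satisfying Assumption \ref{ass} and a sequence of designs with Gaussian errors, satisfying \eqref{D1} and $\eps\to0$, along which $\E[|\hat\gamma^c-\gamma|^2]\to\infty$.
\item[(ii)] Under \eqref{D1} and \eqref{D2} we have $\hat\alpha_j^c=\hat\alpha_j$ for all $j=-1,\dots,s-2$ outside an event of probability $\lesssim U^{7-4s}$.
\end{itemize}
\end{prop}

By (i), Theorem \ref{thm:par} cannot hold as stated for the continuous branch. By (ii), that branch retains the rates in probability under \eqref{D2}.

\section{Proofs}\label{sec:proofs}

We write $a:=T\bar\alpha$, and $\|Y\|_r:=\E[|Y|^r]^{1/r}$ for random variables $Y$. Norms of functions are denoted by $\|\cdot\|_{L^r}$.

\subsection{Proof of Proposition \ref{prop:psi}}

Let $f\in C^1(\R\setminus\{0\})$ with $f,f'\in L^1$. Then $f$ vanishes at infinity, so $\|f\|_{L^\infty}$ and $|[f]|$ are at most $\|f'\|_{L^1}$. Integration by parts on the two half-lines gives
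\begin{equation}\label{ibp}
\F f(u)=\frac{\ii}{u}\bigl([f]+\F(f')(u)\bigr),\qquad u\ne0.
\end{equation}
If instead $f,f'\in L^2$, then \eqref{ibp} holds almost everywhere, because the distributional derivative of $f$ is $f'$ plus a point mass $[f]$ at zero.

On $\cG_s$, Leibniz's rule yields $\|k_e^{(l)}\|_{L^1}\le2^lR$ for $l\le s$, whence $\|k_e'\|_{L^2}^2\le\|k_e'\|_{L^1}\|k_e''\|_{L^1}\le8R^2$. Moreover, \eqref{mart} and $|\ee^x-1|\le|x|(1\vee\ee^x)$ give $|\gamma|\le R$. On both classes we therefore have $|\gamma|\le R$, $\|k_e\|_{L^1}\le R$ and $\|k_e'\|_{L^2}\le3R$.

\textit{Part} (i). By \eqref{psi}, $|\psi'|\le2R$ and $|\re\psi'|\le R$. Hence the even function $\re\psi$ is at least $-R$ on $[-1,1]$. For $u\ge1$, formula \eqref{ibp}, the Cauchy--Schwarz inequality and Plancherel's identity give
\[
\re\psi(u)=\re\psi(1)-\int_1^u\frac{\alpha+\re\F(k_e')(v)}{v}\dd v\ge-R-\bar\alpha\log u-3\sqrt{2\pi}R\ge-9R-\bar\alpha\log u.
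\]

\textit{Part} (ii). Applying \eqref{ibp} $s$ times in \eqref{psi}, we find
\[
\psi'(u)=\ii\gamma-\sum_{j=0}^{s-2}\frac{\ii^jj!\,\alpha_j}{u^{j+1}}+\frac{\ii^{s+1}}{u^s}\bigl([k_e^{(s-1)}]+\F(k_e^{(s)})(u)\bigr).
\]
The last term has modulus at most $2^{s+1}R|u|^{-s}$. Let $\rho$ be its antiderivative vanishing at $\pm\infty$, and integrate on each half-line.

\textit{Part} (iii). The first bound follows from $|\theta'|\le2TR$. Let $\theta_0(u):=\theta(u)-T\gamma u$. By \eqref{psi} and the imaginary part of the last display with $s=2$, we have $|\theta_0'(u)|\le8TR(1\wedge u^{-2})$. Thus $|\theta_0|\le16TR$ and
\[
|\theta(qu)-q\theta(u)|\le|\theta_0(qu)-\theta_0(u)|+h|\theta_0(u)|\le8TRh+16TRh\le1.\tag*{$\square$}
\]

\subsection{The error of the interpolated data}

The definition of $\eps$ tolerates an interpolation error of order $\Delta^{3/2}$. At this accuracy the interpolation error obeys the same bounds as the noise, so the two need not be separated after the following lemma. Put $\cE:=\tilde\cO-\cO$.

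\begin{lemma}\label{lem:noise}
Let $g:\R\to\mathbb C$ be bounded and measurable. Under \eqref{D1},
\[
\Bigl\|\int g(x)\cE(x)\dd x\Bigr\|_4\lesssim\eps\min\bigl(\|g\|_{L^2},\|g\|_{L^\infty}\bigr).
\]
If \eqref{D2} holds as well, then $\|\int xg(x)\cE(x)\dd x\|_4\lesssim\eps\|g\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Write $\cE=d+\sum_n\delta_n\eps_nb_n$, where $d:=\beta_0+\sum_n\cO(x_n)b_n-\cO$. We claim that
\[
|d(x)|\lesssim\Delta\wedge\ee^{-|x|}\qquad\text{and}\qquad\|d\|_{L^1}\lesssim\Delta^2.
\]
Since $\beta_0$ satisfies these bounds, we may take $\beta_0=0$. By \eqref{O} and $\Delta\le1$ we have $|d(x)|\lesssim\ee^{-|x|}$. As $\ee^{-A}\lesssim\Delta^2$, this settles the region outside $[x_1,x_N]$. On a cell $[x_{n-1},x_n]$ of the design, $d$ vanishes at the endpoints and $d'$ is the mean of $\cO'$ over the cell minus $\cO'$. So $|d|$ is at most $\Delta$ times the variation of $\cO'$ on the cell. These variations add up to at most $4$, which proves the claim.

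Consequently $\|d\|_{L^1}$, as well as
\[
\|d\|_{L^2}\le\|d\|_{L^1}^{1/2}\|d\|_{L^\infty}^{1/2}\qquad\text{and}\qquad\|xd\|_{L^1}\le\|d\|_{L^1}^{3/4}\|x^4d\|_{L^1}^{1/4},
\]
are $\lesssim\Delta^{3/2}\le\eps$. This gives the three asserted bounds with $d$ in place of $\cE$.

For the noise, expanding the fourth power shows that $\|\sum_n\delta_n\eps_nc_n\|_4^2\lesssim\sum_n\delta_n^2|c_n|^2$ for all $c_n\in\mathbb C$. Since $\int b_n\le\Delta$ and $\sum_nb_n\le1$,
\[
\sum_n\Bigl|\int gb_n\Bigr|^2\le\Delta\|g\|_{L^2}^2,\qquad\Bigl|\int gb_n\Bigr|\le\Delta\|g\|_{L^\infty},\qquad\Bigl|\int xgb_n\Bigr|\le\Delta(|x_n|+1)\|g\|_{L^\infty}.
\]
The three bounds now follow from $\Delta\|\delta\|_{l^\infty}^2\le\eps^2$, \eqref{D1} and \eqref{D2}.
\end{proof}

\subsection{Upper bound for $\gamma$ and $\alpha_j$ (Theorem \ref{thm:par})}

We first linearize the logarithm. Let
\[
\zeta:=\frac{\tilde\varphi-\varphi}{\varphi},\qquad Z:=\frac{|\tilde\varphi-\varphi|}{\kappa},\qquad\cR:=T(\tilde\psi-\psi)-\zeta,
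\]
so that $|\zeta|\le Z/2$ by \eqref{kappa}. Principal values are denoted by $\Arg$ and $\Log$.

\begin{lemma}\label{lem:log}
On $\cG_s$, $s\ge2$, we have $|\cR(u)|\lesssim\sum_{m\ge0}q^mZ(q^{-m}u)^2$ for all $u\in\R$.
\end{lemma}

\begin{proof}
Put $\eta:=\tilde\theta-\theta$. By \eqref{branch} and Proposition \ref{prop:psi}(iii),
\begin{equation}\label{pred}
|p(u)-\theta(u)|\le1+q|\eta(u/q)|\mathbf 1_{\{|u|>h\}}.
\end{equation}
Call $u$ \emph{good} if $Z(q^{-m}u)\le1$ for all $m\ge0$. At a good $u$ we have $|\zeta|\le1/2$, hence $\tilde\varphi_\kappa=\varphi(1+\zeta)$ and $|\Arg(1+\zeta)|\le\pi/6$. We claim that
\begin{equation}\label{good}
\eta(u)=\Arg(1+\zeta(u))\qquad\text{for good }u.
\end{equation}
Since $u/q$ is good too, we can use induction along the recursion \eqref{branch}. By \eqref{pred} and the induction hypothesis, the argument $\theta(u)+\Arg(1+\zeta(u))$ of $\tilde\varphi_\kappa(u)$ is within $1+(q+1)\pi/6<\pi$ of $p(u)$. It is therefore the selected one, which proves \eqref{good}. Hence $|\cR|=|\Log(1+\zeta)-\zeta|\le|\zeta|^2\le Z^2$ at good points.

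If $u$ is not good, let $m$ be the largest index with $Z(q^{-m}u)>1$. It exists because $Z(v)\to0$ as $v\to0$. By \eqref{pred} we have $|\eta(v)|\le\pi+1+q|\eta(v/q)|$ for every $v$. Iterating down to the good point $q^{-m-1}u$ gives $|\eta(u)|\lesssim q^m$. Since $t\mapsto\log(t\vee\kappa)$ is Lipschitz with constant $1/\kappa$, we also have $T|\re(\tilde\psi-\psi)|\le Z$. Using $2Z\le1+Z^2$, we conclude that
\[
|\cR(u)|\le|\eta(u)|+2Z(u)\lesssim q^m+Z(u)^2\le q^mZ(q^{-m}u)^2+Z(u)^2.\qedhere
\]
\end{proof}

Now fix $j\in\{-1,\dots,s-2\}$. As $\eps=U^{-s-a-1/2}$, the theorem asserts that $\|\hat\alpha_j-\alpha_j\|_2\lesssim U^{j+1-s}$. By \eqref{exp} and Assumption \ref{ass}(a),
\[
\hat\alpha_j-\alpha_j=\Lambda_j\rho+T^{-1}\Lambda_j\zeta+T^{-1}\Lambda_j\cR\qquad\text{and}\qquad|\Lambda_j\rho|\lesssim\int_{-U}^UU^{j-s}\dd u\lesssim U^{j+1-s}.
\]
For the linear term put $f(u):=\ii u(1+\ii u)\varphi(u)^{-1}w_j^U(u)\mathbf 1_{\{|u|\le U\}}$. Then $|f|\lesssim U^{a+j+1}$ by Proposition \ref{prop:psi}(i), and $\int_{-U}^U\zeta w_j^U=\int f\,\F\cE=\int(\F f)\,\cE$. Lemma \ref{lem:noise} with $g=\F f$ and Plancherel's identity yield
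\[
\|\Lambda_j\zeta\|_2\lesssim\eps\|f\|_{L^2}\lesssim\eps U^{a+j+3/2}=U^{j+1-s}.
\]
For the remainder, the same lemma with $g(x)=\ee^{\ii vx}$ gives $\|Z(v)\|_4\lesssim\eps|v|U^{a+1}$ for $|v|\le U$. By Lemma \ref{lem:log}, for $|u|\le U$,
\[
\|\cR(u)\|_2\lesssim\sum_{m\ge0}q^m\bigl(q^{-m}\eps U^{a+2}\bigr)^2\lesssim\eps^2U^{2a+4}=U^{3-2s}\le U^{1-s},
\]
because $s\ge2$. Since $\int_{-U}^U|w_j^U|\lesssim U^j$, Minkowski's inequality gives $\|\Lambda_j\cR\|_2\lesssim U^{j+1-s}$.\qed

\subsection{Upper bound for $k_e$ (Theorem \ref{thm:k})}

We bound the loss on $\R_+$; on $\R_-$ the same argument applies to the reflected kernel. The function $W_U(x):=UW(Ux)$ has Fourier transform $\F W(\cdot/U)$ and vanishes on $\R_+$. Hence the term $(\gamma-\hat\gamma)W_U$ drops out, and \eqref{psi} gives on $\R_+$
\begin{equation}\label{deck}
\hat k_e-k_e=(W_U*k_e-k_e)-\ii\F^{-1}\bigl[(\widetilde{\psi'}-\psi')\F W(\cdot/U)\bigr].
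\end{equation}
For $x>0$ and $t\ge0$, Taylor's formula reads
\[
k_e(x+t)=\sum_{l<s}\frac{t^l}{l!}k_e^{(l)}(x)+t^s\int_0^1\frac{(1-\tau)^{s-1}}{(s-1)!}k_e^{(s)}(x+\tau t)\dd\tau,
\]
and the last term has $L^2(\R_+)$-norm at most $Rt^s$. Put $t=-y/U$ and integrate against $W(y)\dd y$. The moment conditions on $W$ and Minkowski's inequality give
\[
\|W_U*k_e-k_e\|_{L^2(\R_+)}\le RU^{-s}\|y^sW\|_{L^1}\lesssim U^{-s}.
\]

Where the trimming is active, \eqref{kappa} implies $|\tilde\varphi_\kappa-\tilde\varphi|\le\kappa\le|\varphi|-|\tilde\varphi|$. Thus $|\tilde\varphi_\kappa-\varphi|\le2|\tilde\varphi-\varphi|$ everywhere. With $\varphi'=T\psi'\varphi$, $|\psi'|\le2R$ and $\tilde\varphi-\varphi=\ii u(1+\ii u)\F\cE$, we obtain
\[
|\widetilde{\psi'}-\psi'|=\frac{|\tilde\varphi'-\varphi'+T\psi'(\varphi-\tilde\varphi_\kappa)|}{T|\tilde\varphi_\kappa|}\lesssim(1+|u|)^{a+2}\bigl(|\F\cE|+|\F(x\cE)|\bigr).
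\]
By Plancherel's identity and Lemma \ref{lem:noise} with $g(x)=\ee^{\ii ux}$, the expected squared $L^2$-norm of the last term in \eqref{deck} is at most a constant times
\[
\eps^2\int(1+|u|)^{2a+4}|\F W(u/U)|^2\dd u\lesssim\eps^2U^{2a+5}=U^{-2s}.
\]
The risk is therefore $\lesssim U^{-s}$, which is the asserted rate.\qed

\section*{Appendix: Proof of Proposition \ref{prop:cont}}

\textit{Part} (i). Take standard normal errors and a weight $w_{-1}^U$ supported in $\{U/2\le|u|\le U\}$. Fix a small $\Delta$. For $L\in\Delta\mathbb N$ with $\ee^{-L}\le\Delta^2$, use the design $\Delta\mathbb Z\cap[-L,L]$ with extra knots $\pm(L+\Delta)$, and let $\delta_N=1$ and $\delta_n=1/N$ for $n<N$. Then \eqref{D1} holds, $\eps$ and $U$ do not depend on $L$, and $U\le1/\Delta$. For $0<|u|\le U$ we can write
\[
\tilde\varphi(u)=\ii u(1+\ii u)\ee^{\ii Lu}z(u),\qquad z(u):=\eps_NB(u)+Y(u)+\frac{\ee^{-\ii Lu}}{\ii u(1+\ii u)},
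\]
where $B(u):=4\sin^2(\Delta u/2)/(\Delta u^2)\ge\Delta/2$ and $Y(u):=\ee^{-\ii Lu}\F(\tilde\cO-\eps_Nb_N)(u)$.

The function $\im z$ does not involve $\eps_N$. It is real analytic and unbounded on either side of the origin, so it has at most countably many zeros. Given the other errors, only countably many values of $\eps_N$ can therefore produce a zero of $\tilde\varphi$ in $[-U,U]$. Thus $\hat\gamma^c$ is defined almost surely.

We have $\sup|Y|\le\|\cO+d\|_{L^1}+N^{-1}\sum_{n<N}|\eps_n|$, with $d$ as in Lemma \ref{lem:noise}. By Markov's inequality there is a $C$, independent of $L$, such that $\sup|Y|\le C$ with probability at least $1/2$. By independence, the event
\[
\{\sup|Y|\le C\}\cap\{\eps_N>2(C+2)/\Delta\}
\]
has probability at least some $c_\Delta>0$ that does not depend on $L$. On this event $\re z(u)>0$ for $U/2\le|u|\le U$. On each of these two intervals the continuous argument of $\tilde\varphi$ is then a constant plus $Lu+\arctan u+\Arg z(u)$. The weight removes the constants, so $|T\hat\gamma^c-L|\le\pi\|w_{-1}^U\|_{L^1}\lesssim1$. Hence the risk tends to infinity as $L\to\infty$ for each fixed $\Delta$. It remains to let $\Delta\to0$ with $L$ growing sufficiently fast.

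\textit{Part} (ii). If $Z\le1$ on $[-U,U]$, then all these frequencies are good. Thus $\tilde\varphi$ has no zero there, and by \eqref{good} $\tilde\theta$ is its continuous argument. Next,
\[
\sup_{|u|\le U}|\F\cE(u)|^4\le|\F\cE(0)|^4+4\int_{-U}^U|\F\cE(u)|^3|\F(x\cE)(u)|\dd u.
\]
By H\"older's inequality and Lemma \ref{lem:noise}, the right-hand side has expectation $\lesssim U\eps^4$. Since $Z\lesssim U^{a+2}|\F\cE|$ on $[-U,U]$, Markov's inequality shows that $Z\le1$ on $[-U,U]$ outside an event of probability $\lesssim U^{4a+9}\eps^4=U^{7-4s}$.\qed

\begin{thebibliography}{11}

\bibitem{BR} Belomestny, D. and Rei{\ss}, M. (2006). Spectral calibration of exponential L\'evy models. \textit{Finance Stoch.} \textbf{10} 449--474.

\bibitem{CM} Carr, P. and Madan, D.B. (1999). Option valuation using the fast Fourier transform. \textit{J. Comput. Finance} \textbf{2} 61--73.

\bibitem{CT} Cont, R. and Tankov, P. (2004). Non-parametric calibration of jump-diffusion option pricing models. \textit{J. Comput. Finance} \textbf{7} 1--49.

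\bibitem{Higgins} Higgins, B.L., Berry, D.W., Bartlett, S.D., Mitchell, M.W., Wiseman, H.M. and Pryde, G.J. (2009). Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements. \textit{New J. Phys.} \textbf{11} 073023.

\bibitem{KR} Kappus, J. and Rei{\ss}, M. (2010). Estimation of the characteristics of a L\'evy process observed at arbitrary frequency. \textit{Stat. Neerl.} \textbf{64} 314--328.

\bibitem{KLY} Kimmel, S., Low, G.H. and Yoder, T.J. (2015). Robust calibration of a universal single-qubit gate set via robust phase estimation. \textit{Phys. Rev. A} \textbf{92} 062315.

\bibitem{Merton} Merton, R.C. (1976). Option pricing when underlying stock returns are discontinuous. \textit{J. Financ. Econ.} \textbf{3} 125--144.

\bibitem{Soehl} S\"ohl, J. (2014). Confidence sets in nonparametric calibration of exponential L\'evy models. \textit{Finance Stoch.} \textbf{18} 617--649. arXiv:1202.6611.

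\bibitem{ST} S\"ohl, J. and Trabs, M. (2014). Option calibration of exponential L\'evy models: Confidence intervals and empirical results. \textit{J. Comput. Finance} \textbf{18} 91--119. arXiv:1202.5983.

\bibitem{Trabs} Trabs, M. (2014). Calibration of self-decomposable L\'evy models. \textit{Bernoulli} \textbf{20} 109--140. arXiv:1111.1067. Supplement: DOI 10.3150/12-BEJ478SUPP.

\bibitem{TrabsID} Trabs, M. (2014). On infinitely divisible distributions with polynomially decaying characteristic functions. \textit{Statist. Probab. Lett.} \textbf{94} 56--62. arXiv:1405.3524.

\end{thebibliography}

\end{document}
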